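\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\FS}{D\!\operatorname{FS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Semistable Lagrangian sections]{A short proof of Stoppa's theorem on semistable Lagrangian sections}
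\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stoppa proved that, on the mirrors of certain toric threefolds, Bridgeland semistable Lagrangian sections have special Lagrangian representatives, and that their central charges are asymptotic to periods. We give a simpler proof, organised around one cubic polynomial. Its finite differences are the central charges of the test subobjects, and its derivatives are the obstructions to the special Lagrangian equation. It is also the leading term of the periods, by Stokes' theorem on the moment polytope. The proof has a single large parameter and uses neither the Gamma theorem nor Hodge-theoretic mirror symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Thomas and Yau \cite{TY} predicted that a stability condition decides whether a Lagrangian in a Calabi-Yau manifold can be deformed to a special one. In Joyce's formulation \cite[Conjecture 3.2]{Joyce}, the Fukaya category should carry a Bridgeland stability condition with two properties: its central charge is a period of the holomorphic volume form, and its semistable objects have special Lagrangian representatives.

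Collins and Yau \cite[Section 9]{CY} suggested testing this on mirrors of toric manifolds. Let $X$ be a smooth projective toric threefold with a torus-invariant K\"ahler form $\omega$. The mirror of $(X,k\omega)$ is a torus $\cY_{q_k}\cong(\C^*)^3$, with its standard volume form $\Omega_0$, a potential $W_{q_k}$ and a Fukaya-Seidel category $\FS(\cY_{q_k})\cong D^b(X)$. A line bundle $M$ with an invariant metric $h$ has a Strominger-Yau-Zaslow (SYZ) transform $\cL(M,h)$. This is a Lagrangian section of a torus fibration on a bounded domain $\cU_{q_k}\subset\cY_{q_k}$.

Given a line bundle $L$, put
\[
\zeta=c_1(L^\vee)+\ii[\omega],\qquad \varphi=\arg\zeta^3.
\]
As in \cite[Remark 1.6 (6)]{S2}, the class $[\omega]$ is called \emph{generic} if $\Imm(e^{-\ii\varphi}\zeta^{\dim V}\cdot V)\neq0$ for all toric curves and toric prime divisors $V$. The following is the main result of \cite{S2}.

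\begin{thm}[Stoppa {\cite[Theorem 1.4]{S2}}]\label{IntroThm}
Suppose that $\omega$ is Hodge and that every effective divisor $D$ satisfies
\begin{enumerate}
\item[$(a)$] $\omega\cdot D^2\geq0$,
\item[$(b)$] $\omega\cdot D^2=0$ only if $D$ is on an extremal ray of the effective cone.
\end{enumerate}
Let $L$ be a line bundle with
\begin{equation}\label{Hyp}
\omega^2\cdot c_1(L)<0,\qquad \omega\cdot c_1(L)^2>\omega^3/3 .
\end{equation}
For $k\geq k_0(X,\omega,L)$, the object $\tilde\cL=\cL(L^k,h)[2]$ has the following properties.
\begin{enumerate}
\item[$(i)$] It lies in the heart of a Bridgeland stability condition $\sigma^\vee=(Z^\vee,\cA^\vee)$ on $\FS(\cY_{q_k})$, the mirror of the one constructed in \cite{BMSZ}.
\item[$(ii)$] If it is $\sigma^\vee$-semistable and $[\omega]$ is generic, then it is isomorphic to a shifted special Lagrangian SYZ section.
\item[$(iii)$] If $X$ is weak Fano, then for each $z>0$
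\[
Z^\vee(\tilde\cL)=\frac1{(2\pi\ii)^3}\int_{[\tilde\cL]}e^{-W_{q_k}/z}\,\Omega_0\;(1+O(k^{-1})).
\]
Here $[\tilde\cL]\in H_3(\cY_{q_k},\{\Rea W_{q_k}\gg0\};\Z)$ is a natural class, represented by a cycle that coincides with $\tilde\cL$ in $\cU_{q_k}$.
\item[$(iv)$] For general $X$, the same formula holds with $[\tilde\cL]$ replaced by a class in $H_3(\cY_{q_k},\{\Rea W_{q_k}\gg0\};\Z)\otimes\C$ and $\Omega_0$ by a holomorphic volume form $\Omega^{(k)}$. This formula may also be read as an asymptotic expansion for $z\to0^+$.
\end{enumerate}
\end{thm}

We prove it as part of Theorem \ref{MainThm}, which also contains the refinement \cite[Theorem 2.17]{S2}. In $(iii)$ we do not need $L^\vee$ to be ample in order to relate the cycle to the section.

\begin{rmk}
Here is how the two proofs compare.
\begin{enumerate}
\item In \cite{S2}, parts $(iii)$ and $(iv)$ are quoted from \cite{S1}. They rest on Iritani's Gamma theorem \cite{Iritani}, on Fang's comparison of cycles \cite{Fang} and on the mirror theorem of Coates-Corti-Iritani-Tseng \cite{CCIT}. None of these enters our proof. We attach explicit ends to the section and observe that $e^{-W_{q_k}/z}$ acts as a cutoff to the moment polytope. What remains is an integral of $\Omega_0$, which is an intersection number.
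\item For $(i)$ and $(ii)$ we keep Stoppa's plan of attaching a subobject to each toric subvariety. His subobjects live on thickenings, and their charges are estimated through a hierarchy of scales $k\gg k_1\gg k_2$. We use the reduced subvarieties. The single identity \eqref{Diff} then computes all the charges, and later all the periods.
\item We share the following inputs with \cite{S2}. The statement itself requires toric homological mirror symmetry and the existence of the stability condition. The proof uses tilt stability of line bundles and the numerical criterion for the deformed Hermitian Yang-Mills (dHYM) equation. These are stated below and not reproved. No result of \cite{S1,S2} is used.
\item Part $(iv)$ is a weak statement, because it allows complex coefficients and a choice of volume form. We obtain it by rescaling the positive real locus. Proposition \ref{PeriodProp} says more: for every $X$, the formula in $(iii)$ holds for an integral chain that prolongs the section until $\Rea W_{q_k}$ is exponentially large in $k$.
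\end{enumerate}
\end{rmk}

\begin{rmk}
On surfaces, the unthickened test objects appear in the work of Arcara and Miles \cite{AM}, and Fan \cite{Fan} uses them in the same scaling limit; see also \cite{Makela}. Reading the leading term of a period as the complex volume of a polytope is an idea from Abouzaid-Ganatra-Iritani-Sheridan \cite{AGIS}. Our ends are chosen so that the dominant monomials of the potential are positive on them, as in the admissibility conditions of Abouzaid \cite{Abouzaid} and Hanlon \cite{Hanlon}.
\end{rmk}

Sections \ref{dHYMSec} and \ref{StabSec} recall the background. The two steps of the proof are in Sections \ref{SubSec} and \ref{PeriodSec}, and Section \ref{ProofSec} assembles them.

\section{Main result on toric threefolds}

Let $D_1,\dots,D_m$ be the toric prime divisors and $v_j\in\Z^3$ the primitive generators of their rays. Write $[\omega]=\sum\lambda_jD_j$ and $L^\vee=\olo(\sum a_jD_j)$, with $a\in\Z^m$. The cubic polynomial we need is
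\[
P(b)=\frac16\Big(\sum_jb_jD_j+\ii[\omega]\Big)^3,\qquad b\in\C^m.
\]
The second inequality in \eqref{Hyp} says that $\Imm P(a)>0$, so $\varphi\in(0,\pi)$.

A toric subvariety of dimension $d\in\{1,2,3\}$ is a transverse intersection $V=\bigcap_{j\in J}D_j$ with $|J|=3-d$. The letters $V$, $J$, $d$ are always related in this way. With $\partial_J=\prod_{j\in J}\partial/\partial b_j$, we have
\begin{equation}\label{Deriv}
\partial_JP(a)=\frac{1}{d!}\,\zeta^d\cdot V.
\end{equation}

\subsection{SYZ sections and dHYM connections}\label{dHYMSec}

Use action-angle coordinates $u\in\Delta^o$, $\vartheta\in\R^3/\Z^3$, so that $\omega=\sum du_r\wedge d\vartheta_r$. The moment polytope is
\[
\Delta=\{u:\ell_j(u)\geq0\text{ for all }j\},\qquad \ell_j(u)=\langle v_j,u\rangle+\lambda_j,
\]
with facets $F_j=\Delta\cap\{\ell_j=0\}$. An invariant closed complex $(1,1)$-form $\eta$ in the class $\sum\gamma_jD_j$ has a smooth moment map $\mu_\eta\colon\Delta\to\C^3$, with
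\[
\eta=\sum_r d(\mu_\eta)_r\wedge d\vartheta_r,\qquad \langle v_j,\mu_\eta\rangle+\gamma_j=0\ \text{ on }F_j.
\]
Put $dw=dw_1\wedge dw_2\wedge dw_3$. The ratio $\eta^3/\omega^3$ is the Jacobian determinant of $\mu_\eta$, so
\begin{equation}\label{Jac}
\mu_\eta^*\,dw=\frac{\eta^3}{\omega^3}\,du,\qquad \int_\Delta\mu_\eta^*\,dw=\frac16\int_X\eta^3.
\end{equation}

The mirror of $(X,k\omega)$ is $\cY_{q_k}=\C^3/\Z^3$, with
\[
\Omega_0=(2\pi\ii)^3dw,\qquad W_{q_k}=\sum_je^{2\pi\ii(\langle v_j,w\rangle+\ii k\lambda_j)},\qquad \cU_{q_k}=\{\Imm w\in k\Delta^o\}.
\]
Given an invariant metric $h$ on $L^k$, let $k\alpha_h$ be the Chern form of the dual metric. The section $\cL(L^k,h)$ is the image of $\Delta^o$ under $k\mu_{\alpha_h+\ii\omega}$. It is special when $dw$ has constant phase along it. By \eqref{Jac}, this happens exactly when $(\alpha_h+\ii\omega)^3/\omega^3$ has constant argument. This is the correspondence of Leung-Yau-Zaslow \cite{LYZ} with the dHYM equation.

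We use the following existence theorem, which builds on work of Chen \cite{Chen}.

\begin{thm}[Chu-Lee-Takahashi {\cite[Corollary 1.5]{CLT}}]\label{CLTThm}
Let $(X,\omega)$ be a projective K\"ahler threefold and $\alpha$ a real $(1,1)$-class. Suppose that $\zeta=\alpha+\ii[\omega]$ has $\varphi=\arg\zeta^3\in(0,\pi)$, and that
\begin{equation}\label{Pos}
\Imm\big(e^{-\ii\varphi}\zeta^{\dim Y}\cdot Y\big)<0
\end{equation}
for all irreducible curves and surfaces $Y\subset X$. Then $\alpha$ has a unique smooth representative whose eigenvalues $\kappa_r$ with respect to $\omega$ satisfy $\sum_r\operatorname{arccot}\kappa_r=\varphi$.
\end{thm}

\subsection{The stability condition}\label{StabSec}

We follow \cite[Section 3]{BMT}. Let $\Coh^0(X)$ be the tilt of $\Coh(X)$ at $\omega$-slope zero. It contains all torsion sheaves, and it contains $M[1]$ for each line bundle $M$ with $\omega^2\cdot c_1(M)\leq0$. Set
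\[
Z(E)=-\int_Xe^{-\ii k\omega}\ch(E),\qquad \nu(E)=\frac{\Imm Z(E)}{k^2\omega^2\cdot\ch_1(E)},
\]
with $\nu=+\infty$ when the denominator vanishes. Let $\cT\subset\Coh^0(X)$ consist of the objects whose nonzero quotients all have $\nu>0$, and $\cF$ of those whose nonzero subobjects all have $\nu\leq0$. Then $\cF$ is closed under subobjects, and $\cT$ contains the sheaves supported on curves. Put $\cA=\langle\cF[1],\cT\rangle$.

\begin{thm}\label{StabThm}
Assume $(a)$ and $(b)$.
\begin{enumerate}
\item The pair $\sigma=(Z,\cA)$ is a Bridgeland stability condition on $D^b(X)$ \textup{(\cite[Theorem 5.1]{BMSZ} with \cite[Corollary 5.2.4]{BMT})}.
\item For every line bundle $M$, whichever of $M$ and $M[1]$ lies in $\Coh^0(X)$ is $\nu$-stable \textup{(\cite[Corollary 3.11]{BMS})}.
\end{enumerate}
\end{thm}

Toric homological mirror symmetry \cite{FLTZ,Kuwagaki} is an exact equivalence $D^b(X)\cong\FS(\cY_{q_k})$ taking a line bundle $M$ to $\cL(M,h)$, for any invariant metric $h$. As in \cite{S2}, we define $\sigma^\vee$ to be the image of $\sigma$. (Our sign for $Z$ is that of \cite{BMT}. The opposite sign amounts to reversing the orientation of the cycles.)

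\subsection{Subobjects and finite differences}\label{SubSec}

For $I\subset\{1,\dots,m\}$, let $D_I=\sum_{j\in I}D_j$ and let $e_I\in\Z^m$ be the indicator vector of $I$. Define
\[
E_V=L^k(D_J)|_V\,[d-1].
\]
In particular $E_X=L^k[2]$.

\begin{prop}\label{SubProp}
For large $k$, every $E_V$ lies in $\cA$ and is a subobject of $E_X$.
\end{prop}

\begin{proof}
Let $M=L^k(D_I)$ with $|I|\leq2$. Expanding the exponential gives
\begin{equation}\label{ZLine}
Z(L^k(D_I))=k^3P(a-e_I/k).
\end{equation}
By \eqref{Hyp}, for large $k$ we have $\omega^2\cdot c_1(M)<0$ and $\Imm Z(M)>0$. Thus $M[1]$ lies in $\Coh^0(X)$ and has $\nu<0$. It is $\nu$-stable by Theorem \ref{StabThm}, so $M[1]\in\cF$. In particular $E_X\in\cA$.

An exact triangle with all three terms in a heart is a short exact sequence there. Let $D\neq D'$ be toric prime divisors, and let $M$ be $L^k$ or $L^k(D')$. The triangle
\[
M(D)|_D\to M[1]\to M(D)[1]
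\]
is short exact in $\Coh^0(X)$, so $M(D)|_D\in\cF$. Its shift by $1$ is therefore short exact in $\cA$. Taking $M=L^k$ gives $E_D\subset E_X$.

For a curve $V=D\cap D'$, consider the triangle
\[
L^k(D+D')|_V\to L^k(D)|_D[1]\to L^k(D+D')|_D[1].
\]
The first term is in $\cT$, and we have just shown that the other two are in $\cF[1]$. Hence $E_V\subset E_D\subset E_X$.
\end{proof}

For a function $f$ holomorphic near $a$, the fundamental theorem of calculus gives
\begin{equation}\label{Diff}
\delta_Jf:=\sum_{I\subset J}(-1)^{|I|}f(a-e_I/k)=k^{-|J|}\int_{[0,1]^J}(\partial_Jf)(a-s/k)\,ds.
\end{equation}
By the Koszul resolution, $E_V$ has class $\sum_{I\subset J}(-1)^{|I|}[L^k(D_I)]$ in $K$-theory. So \eqref{Deriv}, \eqref{ZLine} and \eqref{Diff} yield
\begin{equation}\label{ZV}
Z(E_V)=k^3\delta_JP=\frac{k^d}{d!}\big(\zeta^d\cdot V+O(k^{-1})\big).
\end{equation}

\begin{cor}\label{SLagCor}
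Let $[\omega]$ be generic and $k$ large. If $L^k[2]$ is $\sigma$-semistable, then $\cL(L^k,h')$ is special for some invariant metric $h'$.
\end{cor}

\begin{proof}
By \eqref{ZV} and genericity, for large $k$ the number $\Imm(e^{-\ii\varphi}Z(E_V))$ is nonzero and has the sign of $\Imm(e^{-\ii\varphi}\zeta^d\cdot V)$, for each of the finitely many toric curves and divisors $V$. Semistability and Proposition \ref{SubProp} give
\[
0<\arg Z(E_V)\leq\arg Z(E_X)=\varphi<\pi.
\]
Hence \eqref{Pos} holds for these $V$.

Any curve or surface $Y$ is homologous to a nonzero effective sum of toric ones. Indeed, by Borel's fixed point theorem, the closure of its orbit in the Chow variety contains a torus-invariant cycle. So \eqref{Pos} holds for all $Y$, and Theorem \ref{CLTThm} applies to $c_1(L^\vee)$.

The solution is invariant because it is unique. By the $\partial\bar\partial$-lemma it equals $\alpha_{h'}$ for an invariant metric $h'$. Finally, $(\alpha_{h'}+\ii\omega)^3/\omega^3=\prod_r(\kappa_r+\ii)$ has constant argument $\varphi$.
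\end{proof}

\subsection{Periods}\label{PeriodSec}

The potential is bounded on $\cU_{q_k}$, so a section has to be prolonged before it defines a relative cycle.

Choose a smooth partition of unity $\{\chi_p\}$ on $\Delta$, indexed by the vertices, such that $\chi_p$ vanishes near every facet not containing $p$. For $b\in\C^m$, let $p(b)\in\C^3$ solve $\langle v_j,p(b)\rangle+b_j=0$ for the three facets $F_j$ through $p$. Put $g_b=\sum_p\chi_p\,p(b)$. This map $\Delta\to\C^3$ is linear in $b$, and it is real when $b$ is real. There is an $\epsilon>0$, independent of $b$, such that
\begin{equation}\label{Flat}
\langle v_j,g_b(u)\rangle+b_j=0\quad\text{whenever }\ell_j(u)\leq2\epsilon.
\end{equation}
Fix a bounded neighbourhood $B\subset\C^m$ of the segment $[0,a]$, thin enough that $|\Imm(\langle v_j,g_b\rangle+b_j)|\leq\epsilon$ on $\Delta$ for all $b\in B$ and all $j$.

Let $\one=(1,\dots,1)$ and choose $C\geq0$ with $\langle v_j,g_\one\rangle+1\geq-C$ for all $j$. If $-K_X=\sum D_j$ is nef, then $\langle v_j,p(\one)\rangle+1\geq0$ for all $p$ and $j$ by \cite[Theorems 6.1.7 and 6.3.12]{CLS}, and we take $C=0$. Put $T=\epsilon k/(2C)$. Thus $T=\infty$ when $X$ is weak Fano.

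Attach the collar $\partial\Delta\times[0,T)$ to $\Delta$, and orient the union by $du$. Let $t$ be the collar coordinate, extended by $0$ on $\Delta$. Define a chain $\Gamma_b$ in $\cY_{q_k}$ by
\[
w=k\big(g_b(u)+\ii u\big)+\ii t\,g_\one(u),
\]
and set
\[
W_b=\sum_je^{2\pi\ii(\langle v_j,w\rangle+kb_j+\ii k\lambda_j)},\qquad \Pi_k(b)=\int_{\Gamma_b}e^{-W_b/z}\,dw.
\]
Note that $W_b=W_{q_k}$ whenever $kb\in\Z^m$.

\begin{prop}\label{PeriodProp}
For large $k$ and all $b\in B$, we have $\Rea W_b\geq\frac12e^{2\pi t}$ on the collar. For each $z>0$, the function $\Pi_k$ is holomorphic on $B$, and
\[
\Pi_k=k^3P+O(k^2)\quad\text{uniformly on }B.
\]
\end{prop}

\begin{proof}
Consider the $j$-th monomial of $W_b$ on $\Gamma_b$. Where $\ell_j(u)\leq2\epsilon$, it is the positive number $e^{2\pi(t-k\ell_j(u))}$, by \eqref{Flat}. Elsewhere its modulus is at most
\[
e^{2\pi((1+C)t-\epsilon k)}\leq e^{2\pi t}e^{-\pi\epsilon k}.
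\]

On the collar some $\ell_j(u)$ vanishes, so $\Rea W_b\geq e^{2\pi t}(1-me^{-\pi\epsilon k})$. This proves the first claim. The pullback of $dw$ to the collar is $O((k+t)^2)$, so the collar contributes $O(k^2)$ to $\Pi_k$. The integral converges uniformly and its integrand is holomorphic in $b$, so $\Pi_k$ is holomorphic.

On $\Delta$ we have $|W_b|\leq\sum_je^{-2\pi k\ell_j}+me^{-\pi\epsilon k}$. The right side is at most $2m$ and has integral $O(k^{-1})$, while the pullback of $dw$ is $O(k^3)$. Replacing $e^{-W_b/z}$ by $1$ therefore costs $O(k^2)$, and
\[
\Pi_k(b)=k^3\int_\Delta(g_b+\ii u)^*dw+O(k^2).
\]

Let $\eta$ be an invariant closed $(1,1)$-form in the class $\sum(b_j+\ii\lambda_j)D_j$. Both $g_b+\ii u$ and $\mu_\eta$ send $F_j$ into the complex plane $\{\langle v_j,w\rangle+b_j+\ii\lambda_j=0\}$, and so does the linear homotopy between them. The closed form $dw$ vanishes on these planes. By Stokes' theorem and \eqref{Jac}, the last integral equals $\int_\Delta\mu_\eta^*\,dw=P(b)$.
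\end{proof}

\subsection{Proof of the main result}\label{ProofSec}

Let $\tilde\cL_V\in\FS(\cY_{q_k})$ be the mirror of $E_V$, so that $\tilde\cL_X=\tilde\cL$.

\begin{thm}\label{MainThm}
Theorem \ref{IntroThm} holds. Moreover, for every toric curve or prime divisor $V$, the object $\tilde\cL_V$ is a subobject of $\tilde\cL$ in $\cA^\vee$, so its phase is at most that of $\tilde\cL$ when $\tilde\cL$ is semistable. The period formulae in $(iii)$ and $(iv)$ hold for $\tilde\cL_V$ as well, with the same potential and volume forms.
\end{thm}

\begin{proof}
Part $(i)$ and the inclusions are Proposition \ref{SubProp}. Part $(ii)$ is Corollary \ref{SLagCor}, since $\cL(L^k,h)$ and $\cL(L^k,h')$ are both mirror to $L^k$.

\smallskip
\emph{Part $(iii)$.} Here $T=\infty$, so $\Gamma_a$ defines a class $[\tilde\cL]$ relative to $\{\Rea W_{q_k}\gg0\}$. Since $Z^\vee(\tilde\cL)=k^3P(a)$ and $P(a)\neq0$, the period formula is Proposition \ref{PeriodProp} at $b=a$.

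To compare $\Gamma_a$ with the section, use the homotopy from that proof with $\eta=\alpha_h+\ii\omega$. It changes only $\Rea w$. So $\Gamma_a$ is homologous to the sum of the closure of $\cL(L^k,h)$, a chain in $\partial\cU_{q_k}$, and the collar. The collar misses $\cU_{q_k}$, because at each of its points some monomial has modulus at least $1$. This representative therefore coincides with $\tilde\cL$ in $\cU_{q_k}$.

For general $V$, the Koszul resolution prescribes the class
\[
[\tilde\cL_V]=\sum_{I\subset J}(-1)^{|I|}[\Gamma_{a-e_I/k}],
\]
whose period is $\delta_J\Pi_k$. By Cauchy's estimates, $\partial_J(\Pi_k-k^3P)=O(k^2)$ near $a$. Hence \eqref{Diff} and \eqref{ZV} give
\[
\delta_J\Pi_k=Z(E_V)+O(k^{d-1}).
\]
By \eqref{ZV}, the relative error is $O(k^{-1})$ provided that $\zeta^d\cdot V\neq0$. For a curve, $\Imm(\zeta\cdot V)>0$. For a divisor with $\Imm(\zeta^2\cdot V)=0$, the Hodge index theorem on $V$ gives $c_1(L)^2\cdot V\leq0$, so $\Rea(\zeta^2\cdot V)<0$.

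\smallskip
\emph{Part $(iv)$.} The positive real locus $\Gamma_+=\{w=\ii ku:u\in\R^3\}$ is a relative cycle for every $X$. We have $Z(\olo_X)=(\ii k)^3\vol\Delta$. Normalise the volume form so that this is the period of $\Gamma_+$:
\[
\Omega^{(k)}=c(k,z)\,\Omega_0,\qquad c(k,z)=\vol\Delta\Big/\int_{\R^3}e^{-W_{q_k}(\ii ku)/z}\,du.
\]
The complex cycle $\frac{Z(E_V)}{Z(\olo_X)}\Gamma_+$ then has period exactly $Z(E_V)$, for all $V$ including $V=X$. This holds for every $z>0$, and hence also for the expansions as $z\to0^+$.

This volume form depends on $z$, as those of \cite{CCIT} may. For fixed $z$ one can use $\Omega_0$ instead, because $c(k,z)=1+O(k^{-1})$. To see this, put $\ell=\min_j\ell_j$. The inequalities $1-e^{-x}\leq x$ on $\Delta$ and $e^{-x}\leq1/x$ off $\Delta$ show that the integrand differs from the indicator function of $\Delta$ by $O(e^{-2\pi k|\ell|})$. This error has integral $O(k^{-1})$, since $\{|\ell|\leq s\}$ has volume $O(s+s^3)$.
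\end{proof}

\begin{rmk}
The following comparisons with \cite{S2} are not needed for the proof.
\begin{enumerate}
\item In the weak Fano case, $\Gamma_0$ covers $\Gamma_+$ with degree one. The cycles $\Gamma_{sa}$, for $0\leq s\leq1$, transport it around the loop of potentials $W_{sa}$. This is how Iritani attaches a class to $L^k$ \cite{Iritani}. So, up to orientation, $[\tilde\cL]$ is the class used in \cite{S1,S2}.
\item Correcting the coefficients of $W_{q_k}$ by the mirror map moves $a$ by $O(k^{-1})$ within $B$. This does not affect the formulae in $(iii)$.
\item The thickened objects of \cite{S2} are obtained by replacing each $D_j$, $j\in J$, with a fixed multiple. The arguments above apply to them with the same multiples inserted in \eqref{Diff}.
\end{enumerate}
\end{rmk}

\end{document}
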